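\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{statement}{\begin{quote}\centering\itshape}{\end{quote}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\spn}{span}

\title{Discrete Kœnigs grids and inscribed quadrics\\ without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

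\begin{abstract}
A Kœnigs $d$-grid is a discrete Kœnigs net in which every parameter line joins a $d$-dimensional subspace. Affolter and Fairley found that in $\RP^{2d}$, under genericity assumptions at every vertex, these subspaces touch a common quadric. We determine what holds without such assumptions. In any ambient dimension, a Kœnigs $d$-grid has an inscribed dual quadric, given by an explicit formula, unless exactly one of its two families of parameter spaces has a common point. This exception does occur in $\RP^n$ for all $d<n\le 2d$. In $\RP^{2d}$ we compute the space of inscribed quadrics of every Kœnigs $d$-grid. We also answer two questions of Affolter and Fairley: the non-degenerate inscribed quadrics of an extensive square patch lie in a dual pencil, and the Kœnigs dual of a grid arises by reflecting one family of parameter spaces in the center of the quadric.
\end{abstract}

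\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A discrete surface $P\colon\Z^2\to\RP^n$ with planar faces is called a \emph{Q-net}. It is a \emph{Kœnigs net} if its homogeneous coordinates can be normalized so that they solve the discrete Moutard equation \cite{BS09,Dol07}. Kœnigs nets include the discrete isothermic surfaces of \cite{BP96}. We refer to \cite{BS08} for their role in discrete differential geometry.

Although the Moutard equation is linear, Kœnigs nets are closely tied to quadrics. Bobenko and Fairley \cite{BF21} characterized them by touching conics inscribed in the faces. They also proved that if the parameter lines are straight lines in general position in a plane, then these lines all touch one conic. Affolter and Fairley \cite{AF25b} extended this to \emph{Kœnigs $d$-grids}, in which every parameter line joins a $d$-dimensional \emph{parameter space}. Their theorem, a discrete version of a result of Tzitzéica \cite{Tzi24}, provides a quadric that touches all parameter spaces. It assumes that the ambient space is $\RP^{2d}$, that every patch of $d\times d$ faces joins this space, that $d$ Laplace transforms exist in both directions, and that the last ones are nowhere Laplace degenerate. To our knowledge this is the strongest result so far.

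One would like to say that \emph{every} Kœnigs $d$-grid has an inscribed quadric. To include degenerate quadrics we regard a quadric as the set of its tangent hyperplanes. Our first main result shows how far the statement is true.
\begin{statement}
In any dimension, a Kœnigs $d$-grid has an inscribed quadric, unless exactly one of its two families of parameter spaces has a common point.
\end{statement}
There is no condition at individual vertices, and the two families may even have different dimensions. If both families have a common point, the quadric is simply a pair of points. If neither has one, it is given by a Wronskian sum. The exception cannot be removed: for all $d<n\le 2d$ we construct a Kœnigs $d$-grid in $\RP^n$ that has no inscribed quadric, not even a degenerate one.

Our second main result settles all cases, including the exceptional one, in the ambient space considered in \cite{AF25b}.
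\begin{statement}
For every Kœnigs $d$-grid that joins $\RP^{2d}$, four incidence numbers determine the dimension of the space of inscribed quadrics.
\end{statement}
We also decide when the quadric is non-degenerate. It turns out that the non-degeneracy asserted in \cite[Theorem~3.14]{AF25b} needs one further hypothesis, see Example~\ref{ex:degenerate}.

On a patch of $d\times d$ faces that joins $\RP^{2d}$ there is a whole 1-parameter family of inscribed quadrics \cite[Theorem~3.10]{AF25b}. It is asked in \cite[Sections~8.2 and~11.1]{AF25b} how many of them can be degenerate, and whether they form a dual pencil when $d=2$. Our third main result answers both questions for every $d$.
\begin{statement}
Either all inscribed quadrics of a square patch are degenerate, or at most one is and the others lie in a dual pencil.
\end{statement}
Finally, we extend the correspondence between grids and autoconjugate curves of \cite{AF25b} to all grids in $\RP^{2d}$ with a non-degenerate inscribed quadric. This allows us to describe the Kœnigs dual of such a grid, which answers the question in \cite[Section~11.4]{AF25b}.

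The quadrics in \cite{AF25b} are built by gluing quadrics on smaller patches. We use linear algebra instead. Our starting point is the closed bivector-valued 1-form by which Burstall, Cho, Hertrich-Jeromin, Pember and Rossman characterize Kœnigs nets \cite{BCH23}. The new observation is that the constant of integration of this form can be adapted to all parameter spaces at once, and that the symmetric part of the constant is the inscribed quadric. For the classification we add a discrete version of the classical Riemann function of a hyperbolic equation \cite{Dar15}. The use of a maximal lift, and of the two hyperplanes that contain its black and its white vertices, is taken from \cite{AF25a}.

\subsection*{Plan of the paper}

Section~\ref{sec:basics} fixes notation and Section~\ref{sec:results} states the results. Section~\ref{sec:potentials} introduces potentials and proves the existence theorem. Section~\ref{sec:riemann} constructs the Riemann function, which is applied to square patches in Section~\ref{sec:pencil} and to the classification in Section~\ref{sec:grids}. Section~\ref{sec:chains} treats autoconjugate curves and the Kœnigs dual. Section~\ref{sec:counter} contains the grids without an inscribed quadric, and Section~\ref{sec:conclusion} discusses smooth nets and an open question.

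\section{Geometry of $\RP^n$}\label{sec:basics}

Let $E$ be a real vector space of dimension $n+1$ with projective space $\RP^n$. For a linear subspace $A\subset E$ we write $[A]$ for its projectivization and $A^\circ\subset E^*$ for its annihilator. The symbol $\dim$ denotes linear dimension, whereas a \emph{$d$-space} is a projective subspace of dimension $d$.

We view tensors $\Theta\in E\otimes E$ as bilinear forms on $E^*$, so $(u\otimes w)(f,g)=f(u)g(w)$. The contractions $\Theta(f,\cdot)$ and $\Theta(\cdot,g)$ are vectors in $E$, and $\Theta^t$ is the transpose. We put
\[
u\wedge w=u\otimes w-w\otimes u,\qquad u\odot w=u\otimes w+w\otimes u .
\]
A tensor lies in $A\otimes A'$ if and only if $\Theta(f,\cdot)=0$ for all $f\in A^\circ$ and $\Theta(\cdot,g)=0$ for all $g\in A'^\circ$. In particular, a skew tensor in $A\otimes A'$ lies in $(A\cap A')\otimes(A\cap A')$.

A \emph{dual quadric} is a non-zero symmetric bilinear form $\psi$ on $E^*$, taken up to scale. A hyperplane $[\ker f]$ is \emph{tangent} to $\psi$ if $\psi(f,f)=0$. A subspace $[A]$ is \emph{tangent} to $\psi$ if every hyperplane through it is tangent, that is, if $\psi$ vanishes on $A^\circ\times A^\circ$. For example, the tangent hyperplanes of the \emph{point pair} $u\odot w$ are those that pass through $[u]$ or $[w]$.

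If $\psi$ is non-degenerate, then its inverse $\varphi$ is a form on $E$ and defines an ordinary quadric $\Q$, which we identify with $\psi$. In this case $[A]$ is tangent if and only if $A^\perp\subset A$, where $\perp$ refers to $\varphi$. For a $d$-space in $\RP^{2d}$ this says that $[A]$ touches $\Q$ along the isotropic $(d-1)$-space $[A^\perp]$. This is the notion of tangency used in \cite[Theorem~3.14]{AF25b}.

\section{Main results}\label{sec:results}

Throughout, $\Sigma=I\times J$, where $I,J\subset\Z$ are finite or infinite intervals containing $0$ and $1$. We write $\Sigma_{a,b}=\{0,\dots,a\}\times\{0,\dots,b\}$ and $o=(0,0)$. A vertex $(i,j)$ is \emph{black} if $i+j$ is even and \emph{white} otherwise.

\subsection{Q-nets}

By a \emph{Q-net} we always mean a map $P\colon\Sigma\to\RP^n$ such that the four vertices of each face are coplanar and no three of them are collinear. We also assume that the points of $P$ join $\RP^n$. Choose representative vectors $y_p=y(i,j)$ for $p=(i,j)$. The \emph{row spaces} and \emph{column spaces} are
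\[
R_j=\spn\{y(i,j)\mid i\in I\},\qquad C_i=\spn\{y(i,j)\mid j\in J\},
\]
and their projectivizations are the \emph{parameter spaces}. Each vertex of a face lies in the span of the other three. Hence, for all $i$ and $j$,
\begin{equation}\label{eq:span}
R_{j\pm1}\subset R_j+\R\,y(i,j\pm1),\qquad C_{i\pm1}\subset C_i+\R\,y(i\pm1,j),\qquad E=R_j+C_i .
\end{equation}
The common points of the two families are recorded by
\[
X=\bigcap_j R_j,\qquad Y=\bigcap_i C_i,\qquad r=\dim X,\qquad c=\dim Y .
\]

\begin{definition}
A Q-net is a \emph{$(d,e)$-grid} if every $[R_j]$ is a $d$-space and every $[C_i]$ is an $e$-space. It is a \emph{$d$-grid} if moreover $e=d$. A $(d,e)$-grid is \emph{transversal} if $n=d+e$.
\end{definition}

By \eqref{eq:span} we always have $n\le d+e$, and transversality means that $R_j\cap C_i=\R\,y(i,j)$ for all $i,j$. A Q-net $\Sigma_{a,b}\to\RP^{a+b}$ is called \emph{extensive} in \cite{AF25b}. It is a transversal $(a,b)$-grid.

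\begin{definition}
A dual quadric is \emph{inscribed} in $P$ if all parameter spaces are tangent to it. The inscribed forms, together with $0$, form a vector space $\I$.
\end{definition}

Clearly $\I$ contains the span $X\odot Y$ of the point pairs $\xi\odot\upsilon$ with $\xi\in X$ and $\upsilon\in Y$.

\subsection{Kœnigs grids}

\begin{definition}
A Q-net is a \emph{Kœnigs net} if it has a \emph{Moutard lift}, that is, representative vectors that satisfy
\begin{equation}\label{eq:moutard}
y(i+1,j+1)-y(i,j)=m(i,j)\,\bigl(y(i+1,j)-y(i,j+1)\bigr)
\end{equation}
on every face, with real numbers $m(i,j)$.
\end{definition}

Necessarily $m(i,j)\neq0$. This definition is equivalent to the one by dual nets \cite{BS09}, and to the one by touching conics that is used in \cite{AF25b}, see \cite[Theorem~3.5]{BF21}. For a Kœnigs net we fix a Moutard lift, and for $f\in E^*$ we abbreviate $f(p)=f(y_p)$.

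\begin{theorem}\label{thm:existence}
Let $P\colon\Sigma\to\RP^n$ be a Kœnigs $(d,e)$-grid.
\begin{enumerate}
\item If $X=Y=0$, then there is exactly one symmetric bilinear form $\psi$ on $E^*$ such that
\begin{equation}\label{eq:wronskian}
\psi(f,g)=\sum_{l=j}^{k-1}\bigl(f(i,l)\,g(i,l+1)-f(i,l+1)\,g(i,l)\bigr)
\end{equation}
for all $j\le k$, $f\in R_j^\circ$, $g\in R_k^\circ$ and $i\in I$. This form is an inscribed dual quadric, and its rank is at least $2(n-\min(d,e))>0$.
\item If $X\neq0$ and $Y\neq0$, then a point pair is inscribed in $P$.
\end{enumerate}
\end{theorem}

In the remaining case there need not be any inscribed quadric.

\begin{theorem}\label{thm:sharp}
For all $1\le d<n\le 2d$ there is a Kœnigs $d$-grid $\Z^2\to\RP^n$ with $\I=0$.
\end{theorem}

For transversal grids we can determine $\I$ in every case. Let $D(i,j)$ be the intersection point of the diagonals of the face with lower left vertex $(i,j)$. We will see that there are numbers $\delta_r,\delta_c\in\{0,1,2\}$ such that every horizontal parameter line of $D$ joins a $(d-1+\delta_r)$-space and every vertical one joins an $(e-1+\delta_c)$-space.

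\begin{theorem}\label{thm:dimension}
Every transversal Kœnigs $(d,e)$-grid satisfies $r+c+\delta_r+\delta_c\ge2$, and
\[
\dim\I=\begin{cases}rc+1&\text{if } r+c+\delta_r+\delta_c=2,\\ rc&\text{otherwise.}\end{cases}
\]
\end{theorem}

For $d=e$ only a few combinations are possible.

\begin{theorem}\label{thm:classification}
Let $P\colon\Sigma\to\RP^{2d}$ be a Kœnigs $d$-grid. Then $|r-c|\le1$. After exchanging rows and columns if necessary, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $r=c=0$. There is exactly one inscribed dual quadric.
\item[(b)] $r=1$, $c=0$ and $\delta_r=1$. There is exactly one inscribed dual quadric.
\item[(c)] $r=1$, $c=0$ and $\delta_r=2$. There is no inscribed dual quadric. Instead, all spaces $[R_j]$ are contained in a quadric that is singular at $[X]$.
\item[(d)] $r=c=1$, and each of the two color classes of vertices lies in a hyperplane. The inscribed dual quadrics form a pencil, and all but finitely many are non-degenerate.
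\item[(e)] $r,c\ge1$, and we are not in case (d). Then $\I=X\odot Y$, and all its elements are degenerate.
\end{enumerate}
In cases (a) and (b) the quadric has rank at least $2d$. It is non-degenerate if and only if neither color class lies in a hyperplane.
\end{theorem}

The generic grids of \cite{AF25b} belong to case (a) as soon as $\Sigma\supset\Sigma_{d+1,d+1}$, by \cite[Lemma~4.4]{AF25b}. The condition on the color classes does not follow from genericity, as the next example shows.

\begin{example}\label{ex:degenerate}
Let $a_i,b_j$, for $i,j\in\Z$, be pairwise distinct real numbers, and put
\[
y(i,j)=\begin{cases}(0,1,0)/(a_i-b_j)& i,j\text{ even},\\ (0,0,1)/(a_i-b_j)& i,j\text{ odd},\end{cases}
\qquad
y(i,j)=\begin{cases}(1,a_i,b_j)& i\text{ odd},\ j\text{ even},\\ (1,b_j,a_i)& i\text{ even},\ j\text{ odd}.\end{cases}
\]
Consider a face with even indices $i,j$ and odd indices $i',j'$. The difference of its black vertices and the difference of its white vertices are both multiples of $(0,\,a_{i'}-b_{j'},\,b_j-a_i)$. So this is a Kœnigs $1$-grid. Its gridlines are $x_2=a_ix_0$ and $x_2=b_jx_0$ for even indices, and $x_1=a_ix_0$ and $x_1=b_jx_0$ for odd indices. No three consecutive lines of one family are concurrent, so the grid is generic in the sense of \cite[Definition~3.13]{AF25b}. But infinitely many gridlines pass through $[0,1,0]$, so they do not all touch a non-degenerate conic. Here the black vertices lie on the line $x_0=0$, and the inscribed dual conic is the point pair $(0,1,0)\odot(0,0,1)$.
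\end{example}

\subsection{Square patches}

An \emph{instance of touching conics} consists of a conic inscribed in each face, such that the conics of adjacent faces touch their common edge-line in the same point. Touching points are not allowed to be vertices. The only degenerate conic allowed is the double line through the two \emph{Laplace points}, in which opposite edge-lines meet. An instance is determined by one of its touching points \cite{BF21}.

For an extensive Kœnigs net and an instance of touching conics, there is a unique quadric that cuts out these conics on the faces and contains, for each parameter line, the join of the touching points on its edges \cite[Theorem~3.10]{AF25b}. We call it the \emph{quadric of the instance}. An explicit formula is given in \eqref{eq:phi}.

\begin{theorem}\label{thm:pencil}
Let $P\colon\Sigma_{d,d}\to\RP^{2d}$ be an extensive Kœnigs net. If $r\ge2$ or $c\ge2$, then the quadric of every instance is degenerate. Otherwise $r=c=1$, and at most one instance has a degenerate quadric. The duals of all the other quadrics lie in one pencil, which also contains the point pair formed by $[X]$ and $[Y]$.
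\end{theorem}

\subsection{Autoconjugate curves}

Let $\Q\subset\RP^{2d}$ be a non-degenerate quadric that contains $(d-1)$-spaces. A \emph{chain} is a sequence of $d$-dimensional isotropic subspaces $S_j\subset E$ with $\dim(S_j\cap S_{j+1})=d-1$ and $\bigcap_jS_j=0$. The osculating $(d-1)$-spaces of a generic autoconjugate curve in the sense of \cite{AF25b} form a chain. The next theorem extends \cite[Theorem~3.19]{AF25b}, where all pairs of complementary osculating spaces have to be in general position.

\begin{theorem}\label{thm:chains}
The formula $P(i,j)=[S_j^\perp\cap T_i^\perp]$ defines a bijection from the pairs of chains $(S_j)_{j\in J}$, $(T_i)_{i\in I}$ with $S_j\cap T_i=0$ for all $i,j$ onto the $d$-grids $\Sigma\to\RP^{2d}$ in which $\Q$ is inscribed. All these grids are Kœnigs nets.
\end{theorem}

\begin{corollary}\label{cor:dual}
Let $P$ be the grid of the chains $(S,T)$. Choose an affine chart that contains all vertices of $P$ and whose hyperplane at infinity is not tangent to $\Q$. Let $\sigma$ be the point reflection in the center of $\Q$. Then the Kœnigs dual of $P$ is, up to translation and scaling, the grid of the chains $(\sigma S,T)$. In particular, $\Q$ is inscribed in it.
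\end{corollary}

\section{Potentials}\label{sec:potentials}

An \emph{edge form} of a Q-net assigns to each oriented edge $pq$ a multiple $\eta(p,q)=-\eta(q,p)$ of $y_p\wedge y_q$. It is \emph{closed} if its sum around every face is zero. The following lemma is essentially contained in \cite[Section~3.1]{BCH23}. We include the short proof.

\begin{lemma}\label{lem:edgeform}
The closed edge forms of a Q-net form a space of dimension at most one. The non-zero ones are exactly the forms $\eta(p,q)=y_p\wedge y_q$ with $y$ a Moutard lift.
\end{lemma}

\begin{proof}
No three edge-lines of a face are concurrent, so any three of the four bivectors are linearly independent. Hence a closed edge form that vanishes on one edge vanishes everywhere. This gives the bound on the dimension.

Write $y,y_1,y_2,y_{12}$ for the vertices of a face. The sum of $y_p\wedge y_q$ around it is $(y-y_{12})\wedge(y_1-y_2)$, which vanishes if and only if \eqref{eq:moutard} holds. Now let $\eta\ne0$ be closed. Choose $y_o$ and extend it along edges by the rule $\eta(p,q)=y_p\wedge y_q$. It remains to see that this is consistent around each face. Suppose that $\eta$ takes the values $y\wedge y_1$, $y\wedge y_2$, $y_1\wedge y_{12}$ and $\mu\,y_2\wedge y_{12}$. Closedness reads
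\[
y\wedge(y_1-y_2)+(y_1-\mu y_2)\wedge y_{12}=0 .
\]
Exterior multiplication by $y_{12}-y$ gives $(\mu-1)\,y\wedge y_2\wedge y_{12}=0$, so $\mu=1$.
\end{proof}

Thus for a Kœnigs net there is a map $\omega\colon\Sigma\to E\otimes E$ with $\omega_q-\omega_p=y_p\wedge y_q$ on all edges. We call it a \emph{primitive}. It is unique up to a constant tensor, and we do not require that constant to be skew.

\begin{definition}
A \emph{potential} is a primitive $\Theta$ with $\Theta_{(i,j)}\in R_j\otimes C_i$ for all $(i,j)\in\Sigma$.
\end{definition}

If we exchange rows and columns, then $-\Theta^t$ is a potential. So the two directions play symmetric roles.

\begin{lemma}\label{lem:potential}
Let $\Theta$ be a potential of a Kœnigs $(d,e)$-grid. Then $\psi=\Theta_p+\Theta_p^t$ does not depend on $p$, lies in $\I$, satisfies \eqref{eq:wronskian}, and has rank at least $2(n-\min(d,e))$.
\end{lemma}

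\begin{proof}
The increments of $\Theta$ are skew, so $\psi$ is constant. Evaluating at $p=(i,j)$ shows that $\psi$ vanishes on $R_j^\circ\times R_j^\circ$ and on $C_i^\circ\times C_i^\circ$. For $f\in R_j^\circ$ and $g\in R_k^\circ$ we have $\Theta_{(i,k)}(g,f)=0=\Theta_{(i,j)}(f,g)$. Therefore
\[
\psi(f,g)=\Theta_{(i,k)}(f,g)-\Theta_{(i,j)}(f,g),
\]
which is \eqref{eq:wronskian}. For $k=j\pm1$ it reduces to $\psi(f,g)=-f(i,k)\,g(i,j)$.

Suppose that $f\in R_j^\circ$ lies in the kernel of $\psi$, and let $k=j\pm1$. We claim that $f\in R_k^\circ$. This is clear if $R_k=R_j$. Otherwise, since the two spaces have the same dimension, there are $g\in R_k^\circ$ and $i\in I$ with $g(i,j)\ne0$. Then $\psi(f,g)=0$ gives $f(i,k)=0$, and the claim follows from \eqref{eq:span}. By induction $f$ vanishes on all rows, so $f=0$. Hence $R_j^\circ$ embeds as an isotropic subspace of dimension $n-d$ into $E^*/\ker\psi$, where $\psi$ is non-degenerate. So the rank is at least $2(n-d)$, and by symmetry at least $2(n-e)$.
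\end{proof}

A \emph{row relation} is a family $f_j\in R_j^\circ$, with finitely many non-zero members, such that $\sum_jf_j=0$. A \emph{column relation} $g_i\in C_i^\circ$ is defined in the same way. The next lemma is the key step.

\begin{lemma}\label{lem:obstruction}
Let $\omega$ be a primitive. For a row relation and a column relation, the vectors
\begin{equation}\label{eq:obstruction}
\sum_j\omega_{(i,j)}(f_j,\cdot)\qquad\text{and}\qquad\sum_i\omega_{(i,j)}(\cdot,g_i)
\end{equation}
do not depend on $i$ and $j$, respectively. The first lies in $Y$ and the second lies in $X$. If they vanish for all relations, then there is a potential.
\end{lemma}

\begin{proof}
The increments of $\omega$ along row $j$ lie in $R_j\otimes R_j$, and those along column $i$ lie in $C_i\otimes C_i$. So for $f\in R_j^\circ$ the vector $\omega_{(i,j)}(f,\cdot)$ does not depend on $i$. Since $\sum_jf_j=0$, the first vector in \eqref{eq:obstruction} equals
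\[
\sum_j\bigl(\omega_{(i,j)}-\omega_{(i,0)}\bigr)(f_j,\cdot)\in C_i .
\]
This holds for every $i$, so the vector lies in $Y$. The second vector is treated in the same way.

Suppose that all these vectors vanish. Then there is a bilinear form on $(\sum_jR_j^\circ)\times E^*$ that equals $\omega_{(i,j)}$ on each $R_j^\circ\times E^*$. Likewise there is one on $E^*\times(\sum_iC_i^\circ)$ that equals $\omega_{(i,j)}$ on each $E^*\times C_i^\circ$. On $R_j^\circ\times C_i^\circ$ both are equal to $\omega_{(i,j)}$, so they agree wherever both are defined. Hence they have a common extension $\Gamma\in E\otimes E$. By construction $\omega_{(i,j)}-\Gamma\in R_j\otimes C_i$, so $\omega-\Gamma$ is a potential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
If $X=Y=0$, then Lemma~\ref{lem:obstruction} gives a potential and Lemma~\ref{lem:potential} gives $\psi$. It is determined by \eqref{eq:wronskian} because $\sum_jR_j^\circ=X^\circ=E^*$. Also, $X=0$ forces $d<n$, so the rank is positive. The second statement holds because $X\odot Y\subset\I$.
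\end{proof}

For transversal grids there is a converse.

\begin{lemma}\label{lem:converse}
Let $P$ be a transversal grid, not assumed to be a Kœnigs net. Then $\dim(X\odot Y)=rc$ and $\dim\I\le rc+1$. Equality holds if and only if $P$ is a Kœnigs net that has a potential. Every $\psi\in\I\setminus(X\odot Y)$ is a multiple of $\Theta+\Theta^t$ for some potential $\Theta$.
\end{lemma}

\begin{proof}
Let $p=(i,j)$. The map $\Theta\mapsto\Theta+\Theta^t$ is injective on $R_j\otimes C_i$, because a skew tensor in this space is a multiple of $y_p\otimes y_p$. In particular $\dim(X\odot Y)=rc$. Extend $y_p$ by vectors $u_1,\dots,u_d$ to a basis of $R_j$ and by $w_1,\dots,w_e$ to a basis of $C_i$. Together these form a basis of $E$. In this basis a form $\psi\in\I$ has no terms $u_k\odot u_l$ and no terms $w_k\odot w_l$. Hence $\psi=\Theta_p+\Theta_p^t$ for a unique $\Theta_p\in R_j\otimes C_i$.

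Let $q=(i+1,j)$. The tensor $\Theta_q-\Theta_p$ is skew and lies in $R_j\otimes(C_i+C_{i+1})$. By \eqref{eq:span} and transversality, $R_j\cap(C_i+C_{i+1})=\R y_p+\R y_q$. So $\Theta_q-\Theta_p$ is a multiple of $y_p\wedge y_q$, and the same holds on vertical edges. We obtain a linear map from $\I$ to the closed edge forms. A form $\psi$ is in its kernel if and only if $\Theta$ is constant, and this means $\Theta\in X\otimes Y$. So the kernel is $X\odot Y$, and all claims follow from Lemma~\ref{lem:edgeform}.
\end{proof}

\section{The Riemann function}\label{sec:riemann}

In this section $P$ is a Kœnigs net. Let $V$ be the vector space generated by symbols $v_p$, $p\in\Sigma$, subject to the relations \eqref{eq:moutard} with the coefficients $m(i,j)$ of $P$. Its dual $V^*$ is the space of scalar solutions of \eqref{eq:moutard}. Such a solution can be prescribed arbitrarily on one row and one column, and is then unique. So the $v_p$ on one row and one column form a basis of $V$. There is a surjection $\pi\colon V\to E$ with $\pi(v_p)=y_p$. We write $\hat R_j,\hat C_i,\hat X,\hat Y$ for the spaces defined by the vectors $v_p$. They satisfy the analogue of \eqref{eq:span}.

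The indicator functions $B$ and $W$ of the black and of the white vertices are scalar solutions. We put
\[
\beta=(B,W)\colon V\to\R^2,\qquad \chi=B\otimes W+W\otimes B,\qquad \hat X^0=\hat X\cap\ker\beta,\qquad\hat Y^0=\hat Y\cap\ker\beta .
\]
Thus $\chi(v_p,v_q)$ is $1$ if $p$ and $q$ have different colors, and $0$ otherwise. On every edge $pq$ we have $B(p)=W(q)$, and hence
\begin{equation}\label{eq:color}
(v_p\wedge v_q)(B,\cdot)=W(q)v_q-W(p)v_p,\qquad (v_p\wedge v_q)(W,\cdot)=B(q)v_q-B(p)v_p .
\end{equation}

\begin{lemma}\label{lem:riemann}
There is a symmetric bilinear form $\Omega$ on $V$ that vanishes on every $\hat R_j$ and equals $\chi$ on every $\hat C_i$.
\end{lemma}

\begin{proof}
Let $\rho_p$ be the scalar solution that is $0$ on the row of $p$ and equals $\chi(v_p,\cdot)$ on the column of $p$. We show that $p\mapsto\rho_p$ satisfies \eqref{eq:moutard}. Consider the face with vertices $p=(i,j)$, $p_1=(i+1,j)$, $p_2=(i,j+1)$, $p_{12}=(i+1,j+1)$ and coefficient $m$, and put
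\[
F=\rho_{p_{12}}-\rho_p-m(\rho_{p_1}-\rho_{p_2}).
\]
The solution $\rho_{p_{12}}$ takes the values $0,0,1$ at $p_{12},p_2,p_1$, so $\rho_{p_{12}}(p)=-m$.

On row $j$, the function $F$ agrees with $\rho_{p_{12}}+m\rho_{p_2}$. This solution vanishes on row $j+1$ and at $p$, hence on row $j$ by \eqref{eq:span}. Next, $F$ does not change if we replace every $\rho_q$ by $\rho'_q=\rho_q-\chi(v_q,\cdot)$, which vanishes on the column of $q$. So on column $i$, the function $F$ agrees with $\rho'_{p_{12}}-m\rho'_{p_1}$. This solution vanishes on column $i+1$, and its value at $p$ is $-m+m=0$. Hence it vanishes on column $i$. Therefore $F=0$.

It follows that $\Omega(v_p,\cdot)=\rho_p$ defines a bilinear form. The solution $\Omega(\cdot,v_p)$ has the same values as $\rho_p$ on the row and the column of $p$, so $\Omega$ is symmetric.
\end{proof}

The form $\Omega'=\Omega-\chi$ vanishes on every $\hat C_i$ and equals $-\chi$ on every $\hat R_j$. Exchanging rows and columns exchanges $\Omega$ and $-\Omega'$.

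\begin{lemma}\label{lem:axes}
We have $\hat X=\{u\in\hat R_0\mid\Omega(u,\hat C_0)=0\}$ and $\Omega(\hat X,V)=0$. Likewise, $\hat Y=\{w\in\hat C_0\mid\Omega'(\hat R_0,w)=0\}$ and $\Omega'(V,\hat Y)=0$.
\end{lemma}

\begin{proof}
A vector $u\in\hat X$ shares a row space with every $v_p$, so $\Omega(u,V)=0$. Conversely, let $u\in\hat R_j$ with $\Omega(u,\hat C_0)=0$, and let $k=j\pm1$. Write $u=u'+\mu v_{(0,j)}$ with $u'\in\hat R_k$. Then $0=\Omega(u,v_{(0,k)})=\mu$, so $u\in\hat R_k$. By induction $u\in\hat X$. The statement for $\hat Y$ is symmetric.
\end{proof}

In particular, $\hat X^0+\hat Y^0$ lies in the radical of both $\Omega$ and $\Omega'$.

\begin{lemma}\label{lem:kernel}
Let $P$ be a transversal Kœnigs grid. Then $K_r=\ker\pi\cap\hat R_j$ does not depend on $j$, and it equals $\ker\pi\cap(\hat R_j+\hat R_{j+1})$. The same holds for $K_c=\ker\pi\cap\hat C_i$. Moreover,
\[
\ker\pi=K_r+K_c,\qquad X\cong\hat X/K_r,\qquad Y\cong\hat Y/K_c ,
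\]
where the isomorphisms are induced by $\pi$.
\end{lemma}

\begin{proof}
We have $\hat R_j+\hat R_{j+1}=\hat R_j+\R v_{(0,j+1)}$, and $y(0,j+1)\notin R_j$ by transversality. So the kernel of $\pi$ on this space lies in $\hat R_j$. In the same way it lies in $\hat R_{j+1}$, which proves the first claim.

If $u\in\hat R_0$, $w\in\hat C_0$ and $\pi(u+w)=0$, then $\pi(u)=-\pi(w)\in\R y_o$. After moving a multiple of $v_o$ from $u$ to $w$, both lie in $\ker\pi$. Finally, let $\xi\in X$ and choose preimages $u_j\in\hat R_j$. Consecutive ones differ by elements of $K_r\subset\hat X$, so $u_0\in\hat X$. The statements for columns are symmetric.
\end{proof}

\begin{lemma}\label{lem:index}
For a transversal Kœnigs $(d,e)$-grid, put $\alpha_r=\dim\beta(\hat X)$ and $\alpha_c=\dim\beta(\hat Y)$.
\begin{enumerate}
\item $\alpha_r=1+(e-c)-(d-r)$ and $\alpha_r+\alpha_c=2$.
\item The numbers $\delta_r,\delta_c$ are well defined, and $\delta_r=\dim\beta(K_r)$, $\delta_c=\dim\beta(K_c)$.
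\item $\delta_r\le\alpha_r\le r+\delta_r$, with equality on the right if and only if $\hat X^0\subset K_r$. The same holds for columns.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider $\Omega$ as a pairing between $\hat R_0$ and $\hat C_0$. Its left kernel is $\hat X$, which has codimension $d+1-r$ by Lemma~\ref{lem:kernel}. Its right kernel contains $\R v_o\oplus\hat Y^0$. Conversely, let $w$ be in the right kernel. After subtracting a multiple of $v_o$ we may assume $B(w)=0$. Then $W(w)=\Omega(v_o,w)=0$ as well. Hence $\Omega'(\hat R_0,w)=\Omega(\hat R_0,w)=0$, and $w\in\hat Y^0$. So the right kernel has codimension $(e+1-c)+\alpha_c-1$. The two codimensions agree, which gives $\alpha_c=1+(d-r)-(e-c)$. The formula for $\alpha_r$ is symmetric.

2. By \eqref{eq:moutard}, $D(i,j)=[y(i+1,j+1)-y(i,j)]$. For fixed $j$, the vectors $v_{(i+1,j+1)}-v_{(i,j)}$ lie in $(\hat R_j+\hat R_{j+1})\cap\ker\beta$. They span this space, because modulo them all vertices of one color in the two rows become equal. The map $\pi$ sends $\hat R_j+\hat R_{j+1}$ onto a space of dimension $d+2$, with kernel $K_r$. So the image of the span has dimension $(d+2)-(2-\dim\beta(K_r))=d+\dim\beta(K_r)$.

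3. The map $\hat X/K_r\to\beta(\hat X)/\beta(K_r)$ is surjective with kernel $(\hat X^0+K_r)/K_r$.
\end{proof}

The resulting inequality $|(d-r)-(e-c)|\le1$ is a relative of the theorem in \cite{AF25a} that a terminating Laplace sequence of a Kœnigs net is finite.

\section{Inscribed quadrics of square patches}\label{sec:pencil}

For $\lambda\in\R\setminus\{0\}$ we define a symmetric bilinear form on $V$ by
\begin{equation}\label{eq:phi}
\varphi_\lambda=(B-\lambda W)^2+2\lambda\,\Omega=(B+\lambda W)^2+2\lambda\,\Omega' .
\end{equation}
It equals $(B-\lambda W)^2$ on every row space and $(B+\lambda W)^2$ on every column space. For a single face, a form of this kind already appears in \cite{BF21}.

\begin{lemma}\label{lem:pencil}
Let $P$ be a transversal Kœnigs $d$-grid with $\delta_r=\delta_c=0$. Then $\varphi_\lambda$ descends to $E$. If $r\ge2$ or $c\ge2$, it is degenerate for all $\lambda$. Otherwise $r=c=1$, and it is degenerate for at most one $\lambda$. Whenever it is non-degenerate, its inverse lies in $\I$.
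\end{lemma}

\begin{proof}
Since $\ker\pi\subset\hat X^0+\hat Y^0$, all of $B,W,\Omega,\Omega'$ descend to $E$. We claim that the radical of $\varphi_\lambda$ is
\begin{equation}\label{eq:radical}
\bigl(X\cap\ker(B-\lambda W)\bigr)+\bigl(Y\cap\ker(B+\lambda W)\bigr).
\end{equation}
This space lies in the radical by Lemma~\ref{lem:axes}. Conversely, write an element of the radical as $\mu y_o+u+w$ with $u\in R_0\cap\ker(B-\lambda W)$ and $w\in C_0\cap\ker(B+\lambda W)$. Then $u\perp R_0$ and $w\perp C_0$. Pairing with $y_o$ gives $\mu=0$. Pairing with $C_0$ gives $\Omega(u,C_0)=0$, so $u\in X$ by Lemma~\ref{lem:axes}. In the same way $w\in Y$.

If $r\ge2$ or $c\ge2$, then \eqref{eq:radical} is non-zero. Otherwise Lemma~\ref{lem:index} gives $r+c\ge2$, hence $r=c=1$ and $\alpha_r=\alpha_c=1$. So $X=\R\xi$ and $Y=\R\upsilon$ with $\beta(\xi)\neq0$ and $\beta(\upsilon)\neq0$. Moreover,
\[
B(\xi)W(\upsilon)+W(\xi)B(\upsilon)=\Omega(\xi,\upsilon)-\Omega'(\xi,\upsilon)=0 .
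\]
Therefore the conditions $B(\xi)=\lambda W(\xi)$ and $B(\upsilon)=-\lambda W(\upsilon)$ are equivalent, and they hold for at most one $\lambda$.

If $\varphi_\lambda$ is non-degenerate, then $R_j^\perp$ contains $R_j\cap\ker(B-\lambda W)$, and both spaces have dimension $d$. So $R_j^\perp\subset R_j$, and likewise $C_i^\perp\subset C_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Since $P$ is extensive, $\pi$ is an isomorphism and $\delta_r=\delta_c=0$. We first identify the forms $\varphi_\lambda$ with the quadrics of the instances.

Let $pq$ be an edge with $p$ black. The quadric of $\varphi_\lambda$ touches its line in $[\lambda y_p+y_q]$ if the edge is horizontal, and in $[\lambda y_p-y_q]$ if it is vertical. The touching points along a parameter line join a subspace of the quadric. On a face, take the basis formed by a black vertex and the two touching vectors next to it. The Gram matrix is $(1)\oplus\left(\begin{smallmatrix}0&\mu\\ \mu&0\end{smallmatrix}\right)$ for some $\mu$. So the quadric cuts out a non-degenerate conic or a double line. In the second case the linear form of the line takes opposite values at opposite vertices. It therefore vanishes on $y+y_{12}$ and $y_1+y_2$, which have the same span as the Laplace vectors $y+my_1$ and $y-my_2$.

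Hence $\varphi_\lambda$ is the quadric of an instance. As $\lambda$ varies, the touching point on a given edge-line runs once through all points other than the two vertices. So every instance occurs exactly once. The theorem now follows from Lemma~\ref{lem:pencil}, because for $r=c=1$ we have $X\odot Y\subset\I$ and $\dim\I\le2$ by Lemma~\ref{lem:converse}.
\end{proof}

\section{Kœnigs grids}\label{sec:grids}

\subsection{The dimension formula}

\begin{lemma}\label{lem:criterion}
A transversal Kœnigs grid has a potential if and only if $\hat X^0\subset K_r$ and $\hat Y^0\subset K_c$.
\end{lemma}

\begin{proof}
Suppose that the inclusions hold. Let $\hat\omega\colon\Sigma\to V\otimes V$ be a primitive of $v_p\wedge v_q$, so that $(\pi\otimes\pi)\hat\omega$ is a primitive for $P$. Let $(g_i)$ be a column relation, and regard the $g_i$ as elements of $V^*$. The computation in Lemma~\ref{lem:obstruction} shows that
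\[
u=\sum_i\hat\omega_{(i,0)}(\cdot,g_i)\in\hat X .
\]
By \eqref{eq:color} there is a constant $z\in V$ with $\hat\omega_p(B,\cdot)=W(p)v_p+z$. Hence
\[
B(u)=\sum_iW(i,0)\,g_i(i,0)+\sum_ig_i(z)=0 ,
\]
and similarly $W(u)=0$. So $u\in\hat X^0$ and $\pi(u)=0$. This says that the second vector in \eqref{eq:obstruction} vanishes. By symmetry so does the first, and there is a potential.

Conversely, let $\Theta$ be a potential. Fix $p=(i,0)$ and put $G=\Omega'(v_p,\cdot)$. This functional vanishes on $\hat C_i\supset K_c$. By Lemma~\ref{lem:kernel} it induces a functional on each space $C_k+C_{k+1}$. So the vectors $\theta_k=\Theta_{(k,0)}(\cdot,G)$ are defined, and they satisfy
\[
\theta_i=0,\qquad\theta_{k+1}-\theta_k=\bigl(y(k,0)\wedge y(k+1,0)\bigr)(\cdot,G).
\]
On row $0$ we have $G=-W$ if $p$ is black, and $G=-B$ if $p$ is white. Summing with the help of \eqref{eq:color} gives $\theta_0=y_o-y_p$ in the first case and $\theta_0=-y_p$ in the second. By linearity,
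\[
\Theta_o\bigl(\cdot,\Omega'(u,\cdot)\bigr)=B(u)\,y_o-\pi(u)\qquad\text{for all }u\in\hat R_0 .
\]
For $u\in\hat X^0$ we have $\Omega'(u,\cdot)=0$ and $B(u)=0$, so $\pi(u)=0$. The inclusion for $\hat Y^0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
By Lemma~\ref{lem:index} we have $r+\delta_r+c+\delta_c\ge\alpha_r+\alpha_c=2$, with equality if and only if $\hat X^0\subset K_r$ and $\hat Y^0\subset K_c$. Now apply Lemmas~\ref{lem:criterion} and~\ref{lem:converse}.
\end{proof}

\subsection{Degenerate quadrics and the classification}

By \eqref{eq:moutard}, a scalar solution that vanishes on the white vertices is a multiple of $B$. So the white vertices lie in a hyperplane if and only if $B$ descends to $E$. The same holds for the black vertices and $W$. In particular, both color classes of a transversal Kœnigs grid lie in hyperplanes if and only if $\delta_r=\delta_c=0$.

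\begin{lemma}\label{lem:degenerate}
Let $P$ be a transversal Kœnigs $d$-grid with $c=0$ and with a potential $\Theta$. Then $\psi=\Theta+\Theta^t$ is degenerate if and only if a color class lies in a hyperplane.
\end{lemma}

\begin{proof}
Let $\ell\neq0$ be in the kernel of $\psi$. Then $\Theta_p(\ell,\cdot)=-\Theta_p(\cdot,\ell)$ lies in $C_i\cap R_j$, so it equals $\mu_py_p$ for some $\mu_p\in\R$. On an edge $pq$ we get
\[
\mu_qy_q-\mu_py_p=\ell(p)y_q-\ell(q)y_p ,
\]
and so $\mu_p=\ell(q)$. Thus $\ell$ takes the same value at all neighbors of a vertex, and it is constant on each color class. The product of the two constants is $\mu_p\ell(p)=\Theta_p(\ell,\ell)=\frac12\psi(\ell,\ell)=0$. So $\ell$ vanishes on a color class.

Conversely, suppose that $B$ descends to $E$. The case of $W$ is the same. By \eqref{eq:color}, the vectors
\[
\upsilon=\Theta_p(B,\cdot)-W(p)y_p,\qquad\xi=\Theta_p(\cdot,B)+W(p)y_p
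\]
do not depend on $p$. Hence $\upsilon\in Y=0$ and $\xi\in X$. Also $B(\xi)=\Theta_p(B,B)=B(\upsilon)=0$. Lemma~\ref{lem:index} gives $\alpha_r=1+r\le2$. If $r=0$, then $\xi=0$. If $r=1$, then $\alpha_r=2$, so $B$ does not vanish on $X$ and again $\xi=0$. Therefore $\psi(B,\cdot)=\xi+\upsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The grid is transversal. By Lemma~\ref{lem:index}, the numbers $\alpha_r=1+r-c$ and $\alpha_c=1+c-r$ are non-negative, so $|r-c|\le1$. We may assume $r\ge c$. We go through the cases, using Lemma~\ref{lem:index} and Theorem~\ref{thm:dimension}.

If $r=c=0$, then $\delta_r=\delta_c=1$ and $\dim\I=1$. This is (a).

If $r=1$ and $c=0$, then $\alpha_r=2$ and $\alpha_c=0$. So $\delta_c=0$ and $\delta_r\in\{1,2\}$, and $\dim\I=2-\delta_r$. Moreover, $\ker\pi\subset\hat X+\hat Y^0$ lies in the radical of $\Omega$. So $\Omega$ descends to a non-zero form on $E$ that vanishes on every $R_j$ and has $X$ in its radical. This gives (b) and (c).

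If $c\ge1$, then $\I\neq X\odot Y$ exactly when $r=c=1$ and $\delta_r=\delta_c=0$. In that case $\dim\I=2$, and by Lemma~\ref{lem:pencil} the determinant does not vanish identically on $\I$. This is (d). Otherwise we are in case (e). The elements of $X\odot Y$ have rank at most $r+c\le2d$, because consecutive parameter spaces are distinct.

In cases (a) and (b) the quadric comes from a potential by Lemma~\ref{lem:converse}. The last two claims follow from Lemmas~\ref{lem:potential} and~\ref{lem:degenerate}.
\end{proof}

\section{Autoconjugate curves}\label{sec:chains}

Let $\varphi$ be the form of $\Q$. The $d$-dimensional isotropic subspaces are maximal, so an isotropic vector that is orthogonal to one of them lies in it.

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Let $\Q$ be inscribed in a $d$-grid $P$. Then $S_j=R_j^\perp$ and $T_i=C_i^\perp$ are isotropic of dimension $d$. The relations $\dim(R_j+R_{j+1})=d+2$ and $\sum_jR_j=E$ say that $S$ is a chain, and likewise $T$ is a chain. From $R_j+C_i=E$ we get $S_j\cap T_i=0$ and $P(i,j)=[S_j^\perp\cap T_i^\perp]$.

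Conversely, let $S,T$ be chains with $S_j\cap T_i=0$. Then $S_j\oplus T_i$ is a hyperplane, and $P(i,j)$ is its pole. We claim that $P(i+1,j)\ne P(i,j)$. Otherwise $S_j\oplus T_{i+1}=S_j\oplus T_i$, so $T_{i+1}$ is the graph of a linear map $L\colon T_i\to S_j$. Its kernel is $T_i\cap T_{i+1}$, so $L$ has rank one. Since $T_{i+1}$ is isotropic, the form $\varphi(t,Lt')$ on $T_i$ is skew. A skew form of rank at most one is zero. So the image of $L$ is orthogonal to $T_i$, and therefore lies in $T_i\cap S_j=0$. This is a contradiction. In the same way $P(i,j+1)\neq P(i,j)$.

The four vertices of a face are orthogonal to $(S_j\cap S_{j+1})\oplus(T_i\cap T_{i+1})$, which has dimension $2d-2$. So they are coplanar. The horizontal neighbors of $P(i,j)$ lie in $[S_j^\perp]$ and the vertical ones in $[T_i^\perp]$. These two spaces meet only in $P(i,j)$, so no three vertices of a face are collinear.

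Next, $R_j^\perp=\bigcap_i(S_j\oplus T_i)$. Consecutive hyperplanes in this intersection are distinct, so they meet in $S_j\oplus(T_i\cap T_{i+1})$. By induction, a vector of $T_0$ that lies in all the hyperplanes lies in every $T_i$, and is therefore zero. Hence $R_j=S_j^\perp$, and similarly $C_i=T_i^\perp$. Thus $P$ is a $d$-grid that joins $\RP^{2d}$, the quadric $\Q$ is inscribed in it, and the two constructions are mutually inverse.

Finally, the inverse of $\varphi$ has rank $2d+1$, so it does not lie in $X\odot Y$. By Lemma~\ref{lem:converse}, $P$ is a Kœnigs net.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
Let the chart be $\ell=1$, so that the vertices are $F_p=y_p/\ell(p)$. By \cite{BS09}, the Kœnigs dual is determined up to translation and scaling by the edge vectors $\ell(p)\ell(q)(F_q-F_p)$. By Lemma~\ref{lem:converse}, the dual form of $\Q$ is $\psi=\Theta+\Theta^t$ for a potential $\Theta$, up to scale. The number $\kappa=\Theta_p(\ell,\ell)=\frac12\psi(\ell,\ell)$ is not zero, and the center of $\Q$ is $O=\psi(\ell,\cdot)/2\kappa$. Put $F^*_p=\Theta_p(\ell,\cdot)/\kappa$. These points lie in the chart, and
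\[
\kappa(F_q^*-F_p^*)=\ell(p)y_q-\ell(q)y_p=\ell(p)\ell(q)(F_q-F_p).
\]
So $F^*$ is a Kœnigs dual. For $p=(i,j)$ we have
\[
F_p^*\in C_i,\qquad\sigma(F_p^*)=2O-F_p^*=\Theta_p(\cdot,\ell)/\kappa\in R_j .
\]
The spaces $[R_j]$ and $[C_i]$ have no common point at infinity, and $\sigma$ fixes all points at infinity. Hence $\sigma[R_j]\cap[C_i]$ consists of the single point $F_p^*$. Since $\sigma$ preserves $\Q$, this means that $\sigma S_j\cap T_i=0$ and that $F^*$ is the grid of $(\sigma S,T)$.
\end{proof}

\section{Grids without an inscribed quadric}\label{sec:counter}

The idea is to start from a grid whose row spaces share a point, and to bend it along its columns by projective maps centered at that point. This moves the column spaces and leaves the row spaces unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: a periodic grid.} Let $N=2d+1$, and let $E$ have a basis $t_k$ indexed by $k\in\Z/N\Z$. Put $\varphi(t_k,t_l)=1$ if $k-l=\pm d$, and $\varphi(t_k,t_l)=0$ otherwise. The Gram matrix is the adjacency matrix of a cycle of odd length, so $\varphi$ is non-degenerate. The spaces $T_i=\spn(t_i,\dots,t_{i+d-1})$ form a chain of period $N$.

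Since $\varphi$ has isotropic subspaces of dimension $d$, there is also a basis consisting of a vector $\xi$ and vectors $s_k\perp\xi$, indexed by $k\in\Z/2d\Z$, with $\varphi(s_k,s_l)=1$ if $k-l=d$ and $\varphi(s_k,s_l)=0$ otherwise. The spaces $S_j=\spn(s_j,\dots,s_{j+d-1})$ form a chain of period $2d$.

By Witt's theorem, and because $N$ is odd, $\mathrm{SO}(\varphi)$ acts transitively on the $d$-dimensional isotropic subspaces. So for each $i,j$, the elements of $\mathrm{SO}(\varphi)$ that move $S_j$ to a space meeting $T_i$ trivially form a non-empty Zariski open set. The group is irreducible and there are only finitely many different pairs. After moving the second basis we may therefore assume $S_j\cap T_i=0$ for all $i,j$.

Theorem~\ref{thm:chains} gives a doubly periodic Kœnigs $d$-grid in $\RP^{2d}$. Let $y$ be a Moutard lift. We have $\xi\in R_j$ for all $j$, and so $\xi\notin C_0$ by transversality. Any $N$ consecutive spaces $C_i^\circ=\varphi(T_i,\cdot)$ span $E^*$.

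\emph{Step 2: bending.} By the last property we can choose $G_i\in E^*$, for $i\in\Z$, such that
\[
G_i=0\ \text{ for } i\le0,\qquad G_i-G_{i-1}\in C_i^\circ\ \text{ for all } i,\qquad\{G_{kN}\mid k\ge1\}\text{ is dense in }E^* .
\]
After multiplying all $G_i$ by a suitable non-zero constant, we also have $G_i(\xi)\ne-1$ for all $i$. Then the maps $L_i(z)=z+G_i(z)\xi$ are invertible. Put $y'(i,j)=L_i\,y(i,j)$.

The maps $L_i$ and $L_{i+1}$ agree on $C_{i+1}$, so $y'=L_iy$ on both of the columns $i$ and $i+1$. Hence $y'$ is the Moutard lift of a Q-net. Its column spaces are $L_iC_i$. Its row spaces are contained in $R_j$, because $\xi\in R_j$. They are equal to $R_j$, because $y'=y$ for $i\le0$ and the original grid is periodic. So $y'$ defines a Kœnigs $d$-grid.

\emph{Step 3: projection.} Choose a linear surjection $\tau\colon E\to\R^{n+1}$ that is injective on $C_0+\R\xi$, on all row and column spaces of $y'$, and on the spans of all its faces. These are countably many subspaces of dimension at most $d+2\le n+1$, so almost every $\tau$ will do. Then $\tau y'$ defines a Kœnigs $d$-grid in $\RP^n$.

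Let $\psi$ be in the space $\I$ of this grid, and let $f$ be any functional on $\R^{n+1}$ with $f(\tau\xi)=1$. Define $f_k$ by
\[
f_k(\tau\xi)=1,\qquad f_k(\tau z)=-G_{kN}(z)\quad\text{for } z\in C_0 ,
\]
and by $f_k=f$ on a fixed complement of $\tau(C_0+\R\xi)$. Since $C_{kN}=C_0$, the functional $f_k$ vanishes on the column space $\tau L_{kN}C_{kN}$. So $\psi(f_k,f_k)=0$. Along a subsequence, $G_{kN}$ converges to $-f\circ\tau$, and then $f_k$ converges to $f$. Hence $\psi(f,f)=0$ whenever $f(\tau\xi)=1$, and therefore $\psi=0$.
\end{proof}

The grid of Step~1 belongs to case (b) of Theorem~\ref{thm:classification}, and the grid of Step~2 belongs to case (c).

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Smooth nets}

The proof of Lemma~\ref{lem:obstruction} uses only that the increments of $\omega$ along a parameter line lie in the tensor square of its span. It therefore applies to a smooth solution of $y_{uv}=qy$ on a rectangle, with $\omega$ a primitive of the closed form
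\[
y\wedge y_u\,du-y\wedge y_v\,dv .
\]
If neither family of parameter spaces has a common point, we obtain a potential, and its symmetric part is constant and vanishes on the annihilators of all parameter spaces. Suppose in addition that any two parameter spaces from different families meet only in the point of the net, and that $y\wedge y_u\neq0$. Then the symmetric part is not zero, by the injectivity noted in the proof of Lemma~\ref{lem:converse}. This gives explicit hypotheses for the existence of the quadric in Tzitzéica's theorem, as it is described in \cite[Remark~3.15]{AF25b}.

\subsection{Lower dimensions}

For $n<2d$, Theorems~\ref{thm:existence} and~\ref{thm:sharp} give an existence result and show that its exception is needed. We have not determined the whole space $\I$ in this range, because an inscribed quadric need not come from a potential. For instance, a $2$-grid $\Sigma_{3,3}\to\RP^3$ has only eight parameter planes, and so $\dim\I\ge2$ whether or not it is a Kœnigs net. This leaves the following question.
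\begin{statement}
Which Kœnigs $d$-grids $\Z^2\to\RP^n$ with $d<n<2d$ have an inscribed quadric that comes neither from a potential nor from $X\odot Y$?
\end{statement}

\end{document}
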